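\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1:}\ }{\hfill$\blacksquare$\par\medskip}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\MLP}{{\tt Minimum Label Path}}
\newcommand{\MLF}{{\tt Minimum Label Steiner Forest}}
\newcommand{\TP}{{\tt Thinnest Path}}
\newcommand{\SP}{{\tt Secluded Path}}
\newcommand{\SST}{{\tt Secluded Steiner Tree}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Good}{\mathrm{Good}}
\newcommand{\hit}{\mathrm{hit}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}

\title{Tight Inapproximability of\\ Labeled and Secluded Connectivity Problems}
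\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a route through a network pays once for every resource it touches, however many of its links touch that resource. The resources may be labels on the edges, as in the \MLP\ problem, or nodes that overhear the traffic, as in secluded connectivity. \MLP\ on $n$-vertex multigraphs has had an $O(\sqrt n)$-approximation since 2006, and the known lower bounds have stayed far below this ratio.

We prove that the exponent $1/2$ is optimal. Under the randomized Exponential Time Hypothesis, for every $\epsilon>0$, no polynomial-time algorithm distinguishes instances that have a path with at most $n^{\epsilon}$ labels from instances in which every path has more than $n^{1/2-\epsilon}$ labels. This holds even for series-parallel multigraphs with $n^{(\log\log n)^{O(1)}}$ edges. The same threshold follows for labeled Steiner trees and forests, and for secluded paths in directed hypergraphs (the \TP\ problem). For ordinary graphs of large constant maximum degree $\Delta$, we show that \SST\ has no $\Delta^{1-\epsilon}$-approximation unless $\mathcal{NP}\subseteq\mathcal{BPP}$, which matches the exponent of the known $O(\Delta)$ ratio.
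\end{abstract}

\section{Introduction}

\head{The problem.}
Suppose that the cost of a route comes from resources that its links share. One eavesdropper may hear many hops of the route, and many fibers may run through one duct or be leased from one carrier. The cost is then the size of a union rather than a sum, and shortest-path methods no longer find the optimum. There are two standard models of this situation. In \emph{labeled} connectivity problems every edge carries a label, and a subgraph pays for the distinct labels on its edges. In the \emph{secluded} connectivity problems of Chechik, Johnson, Parter and Peleg \cite{CJPP}, a subgraph pays for the nodes that lie on it or next to it.

In both models, fairly simple algorithms approximate the best path within $O(\sqrt n)$, where $n$ is the number of vertices. The basic question is whether this ratio reflects the problems or only the algorithms. We answer it for labeled multigraphs and for the hypergraph form of secluded paths: in both cases the exponent $1/2$ cannot be improved.

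\head{Related Work.}
The \MLP\ problem, also known as minimum color path \cite{YVJ}, was approximated within $O(\sqrt n)$ on multigraphs by Hassin, Monnot and Segev \cite{HMS}. It is much harder than the labeled spanning tree problem, which has a logarithmic approximation \cite{KrW}. Indeed, every monotone formula can be written as a labeled series-parallel network. The problem therefore inherits the $2^{\log^{1-\epsilon}n}$ hardness of Red-Blue Set Cover and Minimum Monotone Satisfying Assignment \cite{CDKM,DSa}; see \cite{CMV} for algorithms for those problems. Recent work on formulas of depth four excludes ratios $n^{o(1)}$, even for parameterized algorithms \cite{GLRZ}. Polynomial lower bounds for a vertex-colored variant follow from the average-case Dense versus Random conjecture \cite{KLSS}. We know of no earlier lower bound with exponent close to $1/2$, under any hypothesis.

The situation for secluded connectivity is similar. Chechik et al.\ \cite{CJPP} proved $2^{\log^{1-\epsilon}n}$ hardness for \SP\ and approximated it within $\sqrt\Delta+3$, where $\Delta$ is the maximum degree. For \SST\ their ratios include $O(\sqrt n)$ and $O(\Delta)$, and for bounded degree they proved NP-hardness. Gao, Zhao and Swami \cite{GZS} let every node choose among several sets of receivers. The resulting problem on directed hypergraphs is called \TP, and they approximated it within $\sqrt{n/2}$. Much of the later work on secluded subgraphs concerns parameterized complexity; see, e.g., \cite{FGKK,HT}.

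Our main reduction borrows several ideas. Assignments to large random sets of clauses are the usual ingredient of subexponential reductions \cite{AIM,DM,MR}. Asking for the hash value of an answer, over many hash functions, is the method of Marx \cite{Marx}, revisited in \cite{GLRZ}; there the size of the formula is a large power of the gap. We use the graph container algorithm of Kleitman and Winston \cite{KW}, and containers have been applied to random samples of constraint systems by Blais and Seth \cite{BlS}. Our two potential functions are in the style of online learning \cite{LW}, where experts indexed by a few update times appear in \cite{BPS}.

\head{Contributions.}
Our main result is that, under the randomized Exponential Time Hypothesis, \MLP\ cannot be approximated within $n^{1/2-\epsilon}$ for any $\epsilon>0$ (Theorem \ref{thm:main}). More precisely, a solution with $O(\sqrt{n\cdot\OPT})$ labels can be found efficiently, even for Steiner forests, and this guarantee is optimal up to a factor $n^\epsilon$ for every polynomial order of $\OPT$ (Theorem \ref{thm:alg} and Corollary \ref{cor:curve}).

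A gap this close to $\sqrt n$ leaves a reduction almost no slack. The intended path must have about $\sqrt n$ edges, so the network has room for only about $\sqrt n$ alternative vertices at each step. The intended path must use very few labels, while in a negative instance every path must use about as many labels as there are alternatives. We achieve this with a game of many rounds in which the vertices record only short hash values and the labels do not record the order of the rounds. The main new step is the analysis of this game (Lemma \ref{lem:key}).

We then turn to secluded connectivity. The same construction gives $n^{1/2-\epsilon}$ hardness for \TP\ (Theorem \ref{thm:thin}). A separate short reduction, from the recent $4$-to-$1$ games theorem of Fei, Minzer and Wang \cite{FMW}, gives $\Delta^{1-\epsilon}$ hardness for \SST\ (Theorem \ref{thm:degree}). Both exponents match the algorithms cited above.

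Like the upper bound of \cite{HMS}, our main lower bound concerns multigraphs and is expressed in the number of vertices. The number of edges in the hard instances is slightly superpolynomial in $n$, and algorithms are allowed time polynomial in the whole input. Subdividing the parallel edges would destroy the exponent. Thus the best ratio in terms of $n$ for simple labeled graphs, and for \SP\ on ordinary graphs, remains open.

\head{Preliminaries.}
An instance of \MLP\ is an undirected multigraph with $n$ vertices, one label on each edge, and two vertices $s,t$. A set $X$ of labels \emph{connects} two vertices if they are joined by a path whose labels all lie in $X$. We write $\OPT$ for the least size of a set that connects $s$ and $t$, with $\OPT=\infty$ if there is none. In \MLF\ the set must connect each of several given pairs; labeled Steiner trees are a special case.

A \emph{network} is a labeled multigraph with a first and a second pole, and $X$ connects the network if it connects the poles. A series composition of networks is connected by $X$ iff all its parts are, and a parallel composition iff at least one part is. We call a multigraph \emph{series-parallel} if it is a subgraph of one built from single edges by these two operations.

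A \emph{formula} is a CNF formula with at most three literals per clause. It is \emph{$B$-bounded} if every variable occurs in at most $B$ clauses. It is \emph{$\beta$-far} if every assignment violates at least a $\beta$ fraction of its clauses. The randomized Exponential Time Hypothesis (ETH) implies that no bounded-error randomized algorithm decides the satisfiability of formulas with $N$ clauses in time $2^{o(N)}$ \cite{IPZ}. We use the PCP theorem of nearly linear size in the following standard form.

\begin{theorem}[\cite{BSS,Din}]\label{thm:pcp}
There are constants $a,B,\beta>0$ and a polynomial-time algorithm that maps a formula $\psi$ with $N_0$ clauses to a $B$-bounded formula $\varphi$ with $N=O(N_0\log^aN_0)$ clauses. If $\psi$ is satisfiable then so is $\varphi$, and otherwise $\varphi$ is $\beta$-far.
\end{theorem}
By taking disjoint copies of $\varphi$ we may assume that $N\ge N_0$.

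\head{Notation.}
Logarithms are binary and $[k]=\{1,\ldots,k\}$. We use the estimate
\begin{equation}\label{eq:binom}
\sum_{0\le i\le k}\binom{p}{i}\le (ep/k)^k\qquad\text{for real } 0<k\le p.
\end{equation}

\section{Labeled Multigraphs}

\head{Hardness of approximation.}
\begin{theorem}\label{thm:main}
Assume the randomized ETH. For every $\epsilon>0$, no randomized polynomial-time algorithm distinguishes instances of \MLP\ with $\OPT\le n^{\epsilon}$ from instances with $\OPT>n^{1/2-\epsilon}$. This holds even for series-parallel multigraphs with $n^{(\log\log n)^{O(1)}}$ edges. In particular, the problem cannot be approximated within $n^{1/2-\epsilon}$ for any $\epsilon>0$.
\end{theorem}

The theorem follows from the next reduction.

\begin{lemma}\label{lem:red}
Fix $B\ge1$, $0<\beta\le1$ and $0<\theta<1/30$. There are a constant $Q_0$ and a randomized algorithm with the following properties. Its input is a $B$-bounded formula $\varphi$ with $N$ clauses and an integer $Q$ with $Q_0\le Q\le N^{1/100}$. It runs in time $2^{O(N/Q^{\theta/2})}$ and outputs a series-parallel instance with $n\ge 2^{\sqrt N}$ vertices and at most $n^{Q^5}$ edges, such that\\
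(a) if $\varphi$ is satisfiable, then $\OPT\le n^{\theta/2}$;\\
(b) if $\varphi$ is $\beta$-far, then $\OPT>n^{1/2-11\theta}$ with probability at least $0.9$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $\epsilon<1/4$. Let $\theta=\epsilon/11$. Given $\psi$ with $N_0$ clauses, apply Theorem \ref{thm:pcp} and then Lemma \ref{lem:red} with $Q=\lceil(\log N)^{2(a+1)/\theta}\rceil$. The reduction, followed by any polynomial-time algorithm on its output, takes time $2^{O(N/\log^{a+1}N)}=2^{o(N_0)}$. An algorithm that distinguishes the two cases would therefore decide $\psi$ in this time with bounded error. Finally, $\log\log n\ge\frac12\log N$, so $Q^5=(\log\log n)^{O(1)}$.
\end{proof}

The randomized Gap-ETH \cite{Din16,MR} asserts that, for some $B,\beta,\delta>0$, no bounded-error algorithm distinguishes satisfiable from $\beta$-far $B$-bounded formulas in time $O(2^{\delta N})$. (Bounding the occurrences loses no generality \cite{PY}.) Taking $Q$ to be a large constant in Lemma \ref{lem:red} gives the following.

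\begin{corollary}
Assume the randomized Gap-ETH. For all $\epsilon,c>0$ there is a constant $C$ such that no algorithm running in time $O((n+m)^c)$ approximates \MLP\ within $n^{1/2-\epsilon}$ on series-parallel multigraphs with $m\le n^C$ edges.
\end{corollary}

\subsection{The construction}\label{sec:con}

We now prove Lemma \ref{lem:red}. Implicit constants may depend on $B,\beta,\theta$, but not on $Q$ or $N$. Set
\begin{gather*}
d=Q^4,\qquad M=\Big\lfloor\frac{\beta N}{9Bd}\Big\rfloor,\qquad D=\Big\lceil\frac{8N}{\beta\theta M}\Big\rceil,\qquad r=\Big\lceil\frac{M}{Q^{\theta/2}}\Big\rceil,\\
b=\lceil3\log(4Q)\rceil,\qquad L=\lfloor Q^{(1-22\theta)r}\rfloor,\qquad J=4DrL,\qquad n=Q^{2r}.
\end{gather*}
Then $M=\Theta(N/Q^4)$, $D=\Theta(Q^4)$ and $Dr=O(N/Q^{\theta/2})$. For $Q_0$ large enough we have $Q^{95}\le N/Q^5\le r\le M\le N$, and also
\begin{equation}\label{eq:par}
\begin{gathered}
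\max\{eM/r,\ b,\ 7+\log(17Q)\}\le Q^{\theta},\qquad \log(ed)\le\theta Q,\\
4Dr\le Q^{\theta r},\qquad Q\log r+2\le\theta r.
\end{gathered}
\end{equation}

\head{The labels.}
Form $M$ \emph{groups}, each by drawing $D$ clauses of $\varphi$ independently and uniformly. An \emph{atom} of a group $v\in[M]$ is an assignment to the variables of its clauses that satisfies these clauses. Atoms of different groups are regarded as different objects. A group has at most $8^D$ atoms. Two atoms \emph{conflict} if they give different values to some variable; in particular, any two distinct atoms of one group conflict. A set of atoms \emph{touches} $v$ if it contains an atom of $v$.

A \emph{label} is a nonempty conflict-free set of at most $r$ atoms. By (\ref{eq:binom}) and (\ref{eq:par}), the set $\cL$ of all labels satisfies
\begin{equation}\label{eq:labels}
|\cL|\le (eM/r)^r\,8^{Dr}\le 2^{4Dr}.
\end{equation}

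\head{The game.}
A \emph{challenge} is a pair $(v,h)$, where $v\in[M]$ and $h$ maps the atoms of $v$ to $[Q]$. A \emph{random challenge} is obtained by choosing $v$ uniformly and then choosing $h$ uniformly among all such maps. A \emph{round} is a triple $(v,h,y)$ consisting of a challenge and an \emph{answer} $y\in[Q]$. A \emph{transcript} is a sequence of at most $r$ rounds. A label \emph{fits} the round $(v,h,y)$ if it contains an atom $z$ of $v$ with $h(z)=y$. It fits a transcript if it fits all its rounds.

\head{The network.}
For every transcript $\pi$ we define a random network $G(\pi)$, by backward induction on the length of $\pi$.
\begin{itemize}
\item If $\pi$ has $r$ rounds, then $G(\pi)$ is a \emph{bundle}: two poles joined by one edge with label $x$ for each $x\in\cL$ that fits $\pi$. A bundle may have no edges.
\item Otherwise $G(\pi)$ is the series composition of $b$ independent \emph{blocks}. To build a block, draw a random challenge $(v,h)$ and take the parallel composition of $Q$ independently drawn networks $G(\pi\circ(v,h,y))$, one for each $y\in[Q]$.
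\end{itemize}
The output $G$ is the series composition of $J$ independently drawn networks $G(\emptyset)$, where $\emptyset$ is the empty transcript. All of them use the same groups and labels. The poles of $G$ are $s$ and $t$.

\begin{observation}\label{obs:size}
Every $s$--$t$ path in $G$ has $Jb^r<\sqrt n$ edges, and $G$ has $J(bQ)^r<n$ bundles.
\end{observation}
\begin{proof}
Both counts follow from the recursion, and $Jb^r\le Q^{(1-20\theta)r}<Q^r$ by (\ref{eq:par}).
\end{proof}

If each bundle were a single edge, $G$ would be connected. Hence $G$ has at most $n$ vertices, and we add isolated vertices until it has exactly $n$. Note that $n\ge2^r\ge2^{\sqrt N}$. By (\ref{eq:labels}) the number of edges is at most $n2^{4Dr}\le n^{1+2D}\le n^{Q^5}$. The construction takes time polynomial in $n$, $2^{Dr}$ and $N$, which is $2^{O(N/Q^{\theta/2})}$. The next claim is part (a) of the lemma.

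\begin{claim}
If $\varphi$ is satisfiable, then $\OPT\le n^{\theta/2}$.
\end{claim}
\begin{proof}
Fix a satisfying assignment and let $z_v$ be the atom it induces on group $v$. Let $X^*$ consist of the nonempty subsets of $\{z_1,\ldots,z_M\}$ of size at most $r$. These sets are labels, and $|X^*|\le(eM/r)^r\le Q^{\theta r}=n^{\theta/2}$.

Call a transcript \emph{honest} if each of its rounds $(v,h,y)$ has $y=h(z_v)$. An honest transcript with groups $v_1,\ldots,v_r$ is fitted by the label $\{z_{v_1},\ldots,z_{v_r}\}\in X^*$. Every challenge has an honest answer, so by backward induction $X^*$ connects every outcome of $G(\pi)$ for every honest $\pi$. Hence $X^*$ connects $G$.
\end{proof}

\subsection{Analysis of negative instances}

Assume from now on that $\varphi$ is $\beta$-far. This assumption is used only through the following property of the groups.

\begin{claim}\label{cl:conf}
With probability at least $0.95$ the groups satisfy:
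\begin{itemize}
\item[(C)] Every set of atoms that touches at least $\theta M$ groups contains an atom that conflicts with at least $d$ atoms of the set.
\end{itemize}
\end{claim}
\begin{proof}
Fix a set $S$ of at least $\theta M$ groups and a set $U$ of at least $\beta N/2$ clauses. The probability that no group in $S$ draws a clause of $U$ is at most $e^{-\beta\theta MD/2}\le e^{-4N}$. There are at most $4^N$ pairs $(S,U)$. So, except with exponentially small probability, every set of at least $\theta M$ groups misses fewer than $\beta N/2$ clauses.

Next fix groups $v\ne v'$ and condition on the clauses of $v'$. At most $3BD$ clauses of $\varphi$ share a variable with $v'$. Since $D=O(N^{0.04})$, the probability that at least four draws of $v$ are among them is at most $(3BD^2/N)^4=O(N^{-3})$. So, except with probability $O(1/N)$, any two groups share at most $9$ variables.

Assume both events. Take a set of atoms that touches a set $S$ of at least $\theta M$ groups, and keep one atom for each group in $S$. Call a variable \emph{disputed} if two kept atoms give it different values. Define an assignment by giving each variable its value in some kept atom that contains it, or an arbitrary value if there is no such atom. This assignment violates at least $\beta N$ clauses, and at least $\beta N/2$ of these belong to groups in $S$. Each such clause is satisfied by a kept atom, so it contains a disputed variable. Thus there are at least $\beta N/(2B)$ disputed variables, and hence at least $\beta N/(18B)$ conflicting pairs of kept atoms. Some kept atom lies in at least $\beta N/(9BM)\ge d$ of these pairs.
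\end{proof}

Fix groups that satisfy (C). The main lemma says that, against any $L$ labels, half of the challenges make progress whatever the answer is.

\begin{lemma}\label{lem:key}
Let $X\subseteq\cL$ with $|X|\le L$. One can assign to every transcript $\pi$ with fewer than $r$ rounds a set $\Good(\pi)$ of challenges so that the following holds. Call a transcript \emph{good} if each of its challenges lies in $\Good(\pi)$, where $\pi$ is the sequence of rounds before it. Then\\
(a) for every $\pi$, a random challenge lies in $\Good(\pi)$ with probability at least $1/2$;\\
(b) no label of $X$ fits a good transcript with $r$ rounds.
\end{lemma}

We first show that this lemma completes the reduction.

\medskip
\begin{proof}[Proof of Lemma \ref{lem:red}(b)]
Fix $X$ with $|X|\le L$. We show by backward induction that, for every good transcript $\pi$,
\[
\Pr[X\text{ connects }G(\pi)]\le\frac1{4Q}.
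\]
If $\pi$ has $r$ rounds, the probability is $0$ by Lemma \ref{lem:key}(b). Otherwise consider one block. Its challenge lies outside $\Good(\pi)$ with probability at most $1/2$. If it lies in $\Good(\pi)$, then all $Q$ extensions of $\pi$ are good, and $X$ connects one of their networks with probability at most $1/4$. So $X$ connects the block with probability at most $3/4$, and it connects all $b$ blocks with probability at most $(3/4)^b\le2^{-b/3}\le1/(4Q)$.

It follows that $X$ connects $G$ with probability at most $(4Q)^{-J}$. By (\ref{eq:labels}) there are at most $|\cL|^L\le2^{J}$ nonempty sets of at most $L$ labels. The probability that one of them connects $G$ is therefore at most $(2Q)^{-J}<0.05$. Together with Claim \ref{cl:conf}, this gives $\OPT\ge L+1>n^{1/2-11\theta}$ with probability at least $0.9$.
\end{proof}

It remains to prove Lemma \ref{lem:key}.

\head{Proof Sketch.}
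We follow the labels of $X$ that fit the transcript so far. If their atoms in the challenged group are well spread, a random $h$ splits them almost evenly, and every answer loses a factor of almost $Q$. Since $|X|\le Q^{(1-22\theta)r}$, a label can survive only if in many rounds its atom is \emph{heavy}, meaning shared by more than a $1/Q$ fraction of the survivors.

At any one time there are few heavy atoms. By (C), the conflict-free subsets of a short list of atoms are confined to a few small sets of groups, and a random group usually misses them. The difficulty is that the heavy atoms change from round to round, under the influence of the answers. We therefore let every label keep its own list of atoms. The label adds the current heavy atoms to its list only when many of its own atoms would be added, which can happen at most $Q$ times. At other times, its unlisted heavy atoms are too few to be challenged often. The whole history of the list thus has a short description, and we can control all such descriptions at once.

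\head{Detailed analysis.}
We begin with the container argument of \cite{KW}. Let $\Gamma=2^{\theta r/Q}$.

\begin{claim}\label{cl:cont}
For every set $\Lambda$ of at most $rQ^2$ atoms there is a family $\cC(\Lambda)$ of at most $\Gamma$ sets of groups, each of size at most $2\theta M$, with the following property. For every conflict-free $I\subseteq\Lambda$, some member of $\cC(\Lambda)$ contains all groups touched by $I$.
\end{claim}
\begin{proof}
Given $I$, start with $A=\Lambda$ and $F=\emptyset$. While $A$ touches at least $\theta M$ groups, examine the atom $z\in A$ with the most conflicts in $A$, breaking ties by a fixed order. If $z\notin I$, delete it from $A$. If $z\in I$, move it from $A$ to $F$ and delete from $A$ all atoms that conflict with it. When the loop ends, output the set of groups touched by $F\cup A$.

We have $I\subseteq F\cup A$ throughout. By (C), every addition to $F$ deletes at least $d$ atoms, so $|F|\le|\Lambda|/d\le r/Q^2$. The output thus has size at most $\theta M+r/Q^2\le2\theta M$. An examined atom belongs to $I$ iff it belongs to the final set $F$, so $F$ determines the whole run. By (\ref{eq:binom}) and (\ref{eq:par}), the number of possible outputs is at most $(ed)^{r/Q^2}\le\Gamma$. Let $\cC(\Lambda)$ be the family of these outputs.
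\end{proof}

\emph{Weights and lists.} Fix $X$. Below, every quantity with index $j$ is determined by the first $j$ rounds of a transcript. Each $x\in X$ has a weight $w_j(x)\ge0$ and a list $\Lambda_j(x)$ of atoms. Initially $w_0(x)=1$ and $\Lambda_{-1}(x)=\emptyset$. Given the weights at time $j$, define the total weight, the weight of an atom $z$, and the set of \emph{heavy} atoms by
\[
Z_j=\sum_{x\in X}w_j(x),\qquad w_j(z)=\sum_{x\in X:\,z\in x}w_j(x),\qquad H_j=\{z: w_j(z)>Z_j/Q\}.
\]
The label $x$ is \emph{updated} at time $j$ if $|(x\cap H_j)\setminus\Lambda_{j-1}(x)|\ge M/Q$. In this case $\Lambda_j(x)=\Lambda_{j-1}(x)\cup H_j$, and otherwise $\Lambda_j(x)=\Lambda_{j-1}(x)$.

Let round $j+1$ be $(v,h,y)$. It is \emph{listed for $x$} if $x\cap\Lambda_j(x)$ touches $v$. Set
\begin{equation}\label{eq:w}
w_{j+1}(x)=\begin{cases}
0&\text{if $x$ does not fit the round,}\\
w_j(x)&\text{if $x$ fits the round and the round is listed for $x$,}\\
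Q\cdot w_j(x)&\text{otherwise.}
\end{cases}
\end{equation}

\begin{observation}\label{obs:lists}
For every $j$ and every $x\in X$:\\
(a) $|H_j|\le rQ$;\\
(b) $|(x\cap H_j)\setminus\Lambda_j(x)|<M/Q$;\\
(c) $x$ is updated at most $Q$ times in total.
\end{observation}
\begin{proof}
A label has at most $r$ atoms, so the weights of the atoms sum to at most $rZ_j$. This gives (a); if $Z_j=0$ then $H_j$ is empty. Part (b) follows from the update rule. Each update increases the number of atoms of $x$ in its list by at least $M/Q$, and $|x|\le r\le M$. This gives (c).
\end{proof}

\emph{Forecasts.} A \emph{forecast at time $j$} is a sequence $f=((i_1,C_1),\ldots,(i_k,C_k))$ with
\[
0\le k\le Q,\qquad 0\le i_1<\cdots<i_k\le j,\qquad C_p\in\cC(H_{i_1}\cup\cdots\cup H_{i_p})\quad\text{for all }p\in[k].
\]
The unions have size at most $rQ^2$ by Observation \ref{obs:lists}(a), so Claim \ref{cl:cont} applies to them. Write $|f|=k$, and let $\cF_j$ be the set of forecasts at time $j$. Let $C(f,i)$ be the set $C_p$ for the largest $p$ with $i_p\le i$, or the empty set if there is no such $p$. Round $i+1$ is a \emph{hit} for $f$ if its group lies in $C(f,i)$. Let $\hit_j(f)$ be the number of hits among the first $j$ rounds, and define
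\begin{equation}\label{eq:psi}
\Psi_j=\sum_{f\in\cF_j}(r\Gamma)^{-|f|}\,2^{\hit_j(f)}.
\end{equation}

\emph{Good challenges.} For a transcript $\pi$ with $j<r$ rounds, let $\Good(\pi)$ consist of the challenges $(v,h)$ that satisfy the following three conditions.
\begin{itemize}
\item[(G1)] The labels $x\in X$ for which $(x\cap H_j)\setminus\Lambda_j(x)$ touches $v$ have total weight at most $6Z_j/Q$ at time $j$.
\item[(G2)] For every $y\in[Q]$, the atoms $z\notin H_j$ of $v$ with $h(z)=y$ have total weight at most $\log(17Q)\cdot Z_j/Q$ at time $j$.
\item[(G3)] The terms of (\ref{eq:psi}) with $v\in C(f,j)$ sum to at most $12\theta\Psi_j$.
\end{itemize}

The next claim implies Lemma \ref{lem:key}(a).

\begin{claim}
A random challenge violates each of (G1), (G2) and (G3) with probability at most $1/6$.
\end{claim}
\begin{proof}
Since $|C(f,j)|\le2\theta M$, the sum in (G3) has expectation at most $2\theta\Psi_j$, and Markov's inequality applies. If $Z_j=0$ then (G1) and (G2) always hold, so assume $Z_j>0$. By Observation \ref{obs:lists}(b), the weight in (G1) has expectation at most $Z_j/Q$, and Markov's inequality applies again.

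For (G2), fix $v$ and $y$. For each atom $z\notin H_j$ of $v$ let $\xi_z=Qw_j(z)/Z_j\in[0,1]$. A label has at most one atom of $v$, so $\sum_z\xi_z\le Q$. Let $Y$ be the sum of $\xi_z$ over those $z$ with $h(z)=y$. Since $2^\xi\le1+\xi$ on $[0,1]$,
\[
\mathbb{E}\,[2^Y]=\prod_z\Big(1+\frac{2^{\xi_z}-1}{Q}\Big)\le\exp\Big(\sum_z\xi_z/Q\Big)\le e.
\]
Hence $\Pr[Y>\log(17Q)]\le e/(17Q)$. A union bound over $y$ gives $e/17<1/6$.
\end{proof}

\begin{claim}\label{cl:pot}
A good transcript with $r$ rounds satisfies $Z_r\le Q^{(1-21\theta)r}$ and $\Psi_r\le4\cdot2^{18\theta r}$.
\end{claim}
\begin{proof}
Let round $j+1$ be $(v,h,y)$. Classify the labels $x$ that fit this round by their atom $z$ of $v$. Those with $z\in\Lambda_j(x)$ contribute at most $Z_j$ to $Z_{j+1}$. Those with $z\in H_j\setminus\Lambda_j(x)$ contribute at most $6Z_j$, by (G1). The remaining ones have $z\notin H_j$ and $h(z)=y$, so they contribute at most $\log(17Q)Z_j$, by (G2). Thus $Z_{j+1}\le Q^\theta Z_j$ by (\ref{eq:par}). As $Z_0=|X|\le Q^{(1-22\theta)r}$, the first bound follows.

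Replacing $\hit_j$ by $\hit_{j+1}$ in (\ref{eq:psi}) doubles exactly the terms with $v\in C(f,j)$. By (G3), this multiplies the sum by at most $1+12\theta$. Every member of $\cF_{j+1}\setminus\cF_j$ arises from some $f\in\cF_j$ by appending a pair $(j+1,C)$. There are at most $\Gamma$ choices of $C$ for each $f$, and appending the pair does not change $\hit_{j+1}$. Therefore
\[
\Psi_{j+1}\le(1+1/r)(1+12\theta)\Psi_j.
\]
In the same way $\Psi_0\le1+1/r$. So $\Psi_r\le(1+1/r)^{r+1}e^{12\theta r}\le4\cdot2^{18\theta r}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}(b)]
Suppose that $x\in X$ fits a good transcript with $r$ rounds, and let $\ell$ be the number of rounds that are listed for $x$. Let $i_1<\cdots<i_k$ be the times at which $x$ is updated. Then $k\le Q$ by Observation \ref{obs:lists}(c), and $\Lambda_{i_p}(x)=H_{i_1}\cup\cdots\cup H_{i_p}$. The set $x\cap\Lambda_{i_p}(x)$ is conflict-free, so some $C_p\in\cC(\Lambda_{i_p}(x))$ contains all groups that it touches. These choices define a forecast $f\in\cF_r$.

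The list of $x$ does not change between updates. Hence every round that is listed for $x$ is a hit for $f$. The term of $f$ is at most the whole sum $\Psi_r$, so Claim \ref{cl:pot} and (\ref{eq:par}) give
\[
2^{\ell}\le(r\Gamma)^Q\,\Psi_r\le r^Q\cdot2^{\theta r}\cdot4\cdot2^{18\theta r}\le2^{20\theta r}.
\]
Since $x$ fits every round, (\ref{eq:w}) gives $w_r(x)=Q^{r-\ell}\ge Q^{(1-20\theta)r}$. By Claim \ref{cl:pot} this exceeds $Z_r$, a contradiction.
\end{proof}

This completes the proofs of Lemma \ref{lem:red} and Theorem \ref{thm:main}.

\subsection{Approximation}

For paths, the matching $O(\sqrt n)$ ratio is due to \cite{HMS}. The following short argument uses their idea of contracting labels until a solution with few edges exists. We include it to cover forests and to display the dependence on $\OPT$.

\begin{theorem}\label{thm:alg}
For every feasible instance of \MLF, a solution with at most $3\sqrt{n\cdot\OPT}$ labels can be found in polynomial time.
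\end{theorem}
\begin{proof}
For each $g\in[n]$ run the following procedure with $\tau=\sqrt{ng}$, and return the best solution found. Contract all edges whose labels have been bought. In the contracted multigraph, compute a Steiner forest with at most twice the minimum number of edges \cite{AKR}. If it has at most $2\tau$ edges, buy their labels and stop. Otherwise buy the label whose contraction removes the most vertices, and repeat.

Consider $g=\OPT$. In an iteration that does not stop, every feasible forest in the contracted multigraph has more than $\tau$ edges. One such forest uses only the $g$ optimal labels, so one of these labels appears on more than $\tau/g$ of its edges. Contracting that label would remove more than $\tau/g$ vertices. Hence there are at most $ng/\tau=\tau$ such iterations, and at most $3\tau$ labels are bought.
\end{proof}

This guarantee is nearly optimal over the whole range of $\OPT$.

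\begin{corollary}\label{cor:curve}
Assume the randomized ETH. For all $0\le\alpha<1$ and $\epsilon>0$, no randomized polynomial-time algorithm distinguishes series-parallel instances of \MLP\ with $\OPT\le n^{\alpha+\epsilon}$ from those with $\OPT>n^{(1+\alpha)/2-\epsilon}$.
\end{corollary}
\begin{proof}
Take an instance with $n_1$ vertices from Theorem \ref{thm:main}, applied with $\epsilon/2$. Compose $k=\lceil n_1^{\alpha/(1-\alpha)}\rceil$ copies of it in series, using disjoint sets of labels, and pad the result to $n=kn_1$ vertices. The optimum is multiplied by $k=\Theta(n^\alpha)$. It is thus either at most $kn_1^{\epsilon/2}$ or more than $kn_1^{1/2-\epsilon/2}=\sqrt{kn}\cdot n_1^{-\epsilon/2}$.
\end{proof}

\section{Directed Hypergraphs}

A directed hyperedge consists of a source vertex and a set of receivers. An $s$--$t$ \emph{hyperpath} is a sequence of hyperedges in which the first source is $s$, every later source is a receiver of the preceding hyperedge, and $t$ is a receiver of the last one. Its \emph{width} is the number of vertices that occur in its hyperedges. The \TP\ problem \cite{GZS} asks for a hyperpath of minimum width. When each vertex has one hyperedge, directed to its neighbors in a graph, this is \SP. We consider general directed hypergraphs, for which \cite{GZS} gives the ratio $\sqrt{n/2}$; no geometric or nesting condition is imposed on the receivers.

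\begin{theorem}\label{thm:thin}
Under the randomized ETH, \TP\ on $n$-vertex directed hypergraphs cannot be approximated in polynomial time within $n^{1/2-\epsilon}$ for any $\epsilon>0$.
\end{theorem}
\begin{proof}
Take the network $G$ of Section \ref{sec:con}, with $Q$ chosen as in the proof of Theorem \ref{thm:main}. Orient each bundle from its first pole to its second. Every $s$--$t$ path then becomes a directed path. Add $n$ new vertices, called \emph{listeners}. For each label $x$, draw $g=4Dr+\lceil2n/L\rceil$ listeners independently and uniformly, and let $W(x)$ be the set drawn. Replace every arc $(u,u')$ with label $x$ by a hyperedge with source $u$ and receivers $\{u'\}\cup W(x)$. No listener is a source, so the $s$--$t$ hyperpaths correspond to the $s$--$t$ paths of $G$.

Fix $L$ distinct labels and a set of at most $n/2$ listeners. All $gL$ draws for these labels fall in this set with probability at most $2^{-gL}\le2^{-4DrL-2n}$. By (\ref{eq:labels}) there are at most $2^{4DrL+n}$ such choices. So, with probability at least $1-2^{-n}$, any $L$ labels together have more than $n/2$ listeners.

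If $\varphi$ is $\beta$-far, then by Lemma \ref{lem:red}(b), with probability at least $0.8$ every hyperpath has width more than $n/2$. If $\varphi$ is satisfiable, then by Lemma \ref{lem:red}(a) and Observation \ref{obs:size} some hyperpath has width at most
\[
1+\sqrt n+n^{\theta/2}g=O(n^{1/2+12\theta}).
\]
The hypergraph has $2n$ vertices and the gap is $\Omega(n^{1/2-12\theta})$. Any $\theta<\min\{\epsilon/12,1/30\}$ gives the theorem.
\end{proof}

\section{Bounded-Degree Graphs}

In \SST\ the input is an unweighted undirected graph with a set of terminals. The goal is to find a tree $T$ that contains the terminals and minimizes $|N[T]|$, the number of nodes in $T$ or adjacent to it. For constant maximum degree $\Delta$, the case of two terminals is solvable in polynomial time, and the general case has an $O(\Delta)$-approximation \cite{CJPP}. We show that the exponent of $\Delta$ in this ratio is optimal.

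\begin{theorem}\label{thm:degree}
For every $\epsilon>0$ and every sufficiently large constant $\Delta$, \SST\ on graphs of maximum degree at most $\Delta$ cannot be approximated in polynomial time within $\Delta^{1-\epsilon}$, unless $\mathcal{NP}\subseteq\mathcal{BPP}$.
\end{theorem}

A \emph{$\lambda$-to-$1$ game} is a bipartite multigraph with an alphabet for each side, in which every edge is a constraint given by a set of satisfying pairs of symbols. Each left symbol lies in exactly one of these pairs, and each right symbol lies in exactly $\lambda$. The \emph{value} of the game is the largest fraction of constraints satisfied by an assignment of symbols to the vertices. We use two known results.
\begin{itemize}
\item For every $\rho>0$ it is NP-hard to distinguish $4$-to-$1$ games of value $1$ from those of value at most $\rho$, over alphabets whose size depends only on $\rho$ \cite{FMW}.
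\item If such a game has value at most $\rho$, then its $k$-fold parallel repetition has value at most $(4\rho)^{k/4}$ \cite{DSt}.
\end{itemize}
Fix an integer $c>1/\epsilon$ and take $\rho=4^{-8c-1}$. For a large constant $k$ and $\lambda=4^k$, it is then NP-hard to distinguish $\lambda$-to-$1$ games of value $1$ from those of value at most $\lambda^{-2c}$. The alphabets have size at most $\sigma$, where $\log\sigma=\Theta(\log\lambda)$. In this section implicit constants depend only on $c$. Put
\[
\ell=\lfloor\lambda^c/10\rfloor,\qquad K=\lceil6\ell\log(\sigma+1)\rceil.
\]

We first reduce the degrees by random sampling, as in \cite{Lae,Man}. Let the game have $\mu$ constraints. Replace every vertex by as many \emph{copies} as its degree, which gives $2\mu$ copies. Draw $K\mu$ independent \emph{samples}. Each sample is a uniform constraint, placed between uniformly chosen copies of its two endpoints. \emph{Keep} the samples both of whose endpoints lie in at most $20K$ samples. Given a list of symbols for each copy, say that a sample is \emph{covered} if the lists of its endpoints contain the two symbols of a satisfying pair.

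\begin{claim}\label{cl:sparse}
Suppose that the value is at most $\lambda^{-2c}$. With probability at least $3/4$, at least $K\mu/2$ samples are kept, and every system of lists of size at most $\ell$ covers fewer than $K\mu/4$ samples.
\end{claim}
\begin{proof}
A sample uses a given copy with probability $1/\mu$. So each endpoint of a sample lies in fewer than $K$ other samples in expectation, and the sample is discarded with probability at most $2/20$. By Markov's inequality, at least half of the samples are kept with probability at least $4/5$.

Fix lists of size at most $\ell$, and let $p$ be the probability that they cover a sample. Let every vertex independently pick a random copy of itself and a random symbol from the list of that copy (any symbol, if the list is empty). This satisfies at least a $p/\ell^2$ fraction of the constraints in expectation, so $p\le\ell^2\lambda^{-2c}\le1/100$. The probability that at least $K\mu/4$ samples are covered is thus at most $2^{K\mu}100^{-K\mu/4}\le2^{-K\mu/2}$. There are at most $(\sigma+1)^{2\ell\mu}\le2^{K\mu/3}$ systems of lists, and a union bound completes the proof.
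\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degree}]
For every copy $u$ and symbol $\alpha$, create a set $W(u,\alpha)$ of $K$ nodes; these sets play the role of the supernodes of \cite{CJPP}. For every kept sample with endpoints $u,u'$ and each of its satisfying pairs $(\alpha,\alpha')$, create a \emph{choice node} adjacent to all of $W(u,\alpha)\cup W(u',\alpha')$. For every kept sample, build two balanced binary trees with new internal nodes, both having the choice nodes of the sample as their leaves. The roots of all these trees are the terminals. Finally, join the roots of the second trees by a path. The maximum degree is at most $20K\lambda$.

Suppose that the game has a satisfying assignment. Take the path of roots and, for each kept sample, the paths in its two trees that lead to the choice node selected by the assignment. This is a Steiner tree. It exposes $O(\log\sigma)$ tree nodes per sample and at most one set $W(u,\alpha)$ per copy. Its cost is $O(K\mu\log\sigma)$.

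Suppose instead that the conclusion of Claim \ref{cl:sparse} holds, and let $T$ be any Steiner tree. The root of the first tree of a sample can reach the other terminals only through a choice node of that sample, so $T$ contains such a node. Give each copy the list of all symbols that the choice nodes of $T$ assign to it. These lists cover all kept samples, and $N[T]$ contains $W(u,\alpha)$ whenever $\alpha$ is in the list of $u$. If we empty the lists longer than $\ell$, fewer than $K\mu/4$ samples remain covered. So at least $K\mu/4$ kept samples have an endpoint with a long list. A copy lies in at most $20K$ kept samples, so there are at least $\mu/80$ long lists. Hence $|N[T]|\ge K\ell\mu/80$.

The gap is $\Omega(\ell/\log\sigma)=\Omega(\lambda^c/\log\lambda)$. Given $\Delta$, use the largest $k$ for which $20K\lambda\le\Delta$. Then $\Delta=O(\lambda^{c+1}\log\lambda)$. Since $c/(c+1)>1-\epsilon$, the gap exceeds $\Delta^{1-\epsilon}$ when $\Delta$ is large.
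\end{proof}

\end{document}
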